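# A short proof of the sharp bound for the intersection of two curves in $\mathbb P^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond conjectured a sharp bound for the number of common points of two integral nondegenerate curves in $\mathbb P^4$, together with a list of the cases of equality. Their main theorem treats the cases where one curve is arithmetically Cohen–Macaulay or the two degrees are close. We give a short proof that needs neither hypothesis, and so proves the whole conjecture.

## 1. Introduction

We work over $\mathbb C$. Let $C_1,C_2\subset\mathbb P^4$ be distinct integral nondegenerate curves of degrees $d_1\le d_2$, so that $d_1\ge4$. Put
$$C=C_1\cup C_2,\qquad N=|C_1\cap C_2|,\qquad k=\lfloor d_1/2\rfloor\ge 2,$$
where points are counted without multiplicity. A *cubic surface* means an integral nondegenerate surface of degree 3. Following [3], define
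$$B=\begin{cases}k(d_2-1)& d_1\text{ even},\\ kd_2 & d_1\text{ odd},\ d_2\text{ even},\\ k(d_2-1)+1& d_1,d_2\text{ odd}.\end{cases}$$

### Previous results

In $\mathbb P^3$, the sharp bound $(d_1-1)(d_2-1)+1$ is due to Diaz [4] and, independently, Giuffrida. Hartshorne and Miró-Roig [8] studied the problem for arithmetically Cohen–Macaulay (ACM) space curves. In $\mathbb P^4$, Giuffrida proved $N\le(d_1-2)(d_2-2)+2$, and Diaz proved $N\le(d_1-3)d_2$ for $d_1\ge6$. See [3, §1] for this history.

The best results I know of are those of [3]. Its Theorem A proves $N\le B$ for curves on a common cubic surface, and shows that $B$ is attained on the smooth one. Its Conjecture B predicts that $N\le B$ always, with equality off a cubic surface only in cases (E1) and (E2) below. Its main theorem is the following.

**Theorem D of [3].** *Consider pairs with $d_1\ge6$ that lie on no common cubic surface.*

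1. *The conjecture holds if one of the curves is ACM.*
2. *If $d_1,d_2$ are odd, there is such a pair of smooth rational curves with $N=B$.*
3. *If $(d_2-d_1)^2\le M$, then $N\le B$. If $(d_2-d_1)^2<M$, then $N<B$.*

*In particular, the conjecture holds when $d_1=d_2$.*

Here $M=M(d_1,d_2)<4d_2$ is given by a table of sixteen cases. We need only the fact that $M\in\{0,-1\}$ when both degrees are odd.

### What is new

Put $\varepsilon=1$ if $d_1=d_2=2k$ and $C$ is a complete intersection of type $(2,2,k)$. Otherwise put $\varepsilon=0$.

**Theorem 1.**

**(a)** *We always have $N\le B$.*

**(b)** *If $C$ lies on no cubic surface, then*
$$N\le k(d_1+d_2-2k-2)+1+\varepsilon\le B,\tag{1}$$
*and $N=B$ is possible only in the following cases:*

- **(E1)** *$d_1,d_2$ are odd, both curves are smooth and rational, and $C$ lies on an integral quartic surface that is a complete intersection of two quadrics;*
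- **(E2)** *$d_1=d_2=4$ and $C$ is a complete intersection of type $(2,2,2)$.*

**(c)** *For all $d_1,d_2$, the value $B$ is attained on the smooth cubic surface. If both degrees are odd, it is also attained by smooth rational curves lying on no common cubic surface.*

Parts (a) and (b) prove Conjecture B of [3] in full, which to my knowledge is new. Part (c) and the cubic case of (a) are due to [3]. We reprove them briefly in §4.

Theorem 1 contains Theorem D. Item 2 is part of (c). If $(d_2-d_1)^2<M$, then some degree is even, so (b) gives $N<B$ for $d_1\ge 6$. The remaining assertions are special cases of (b).

The proof in [3] bounds the arithmetic genus of $C$ by restricting the possible $h$-vectors of a hyperplane section. It uses theorems of Macaulay, Maroscia and Bigatti–Geramita–Migliore, Castelnuovo's lemma, the Huneke–Ulrich lifting theorem and liaison. It then needs a sixteen-case computation, and a separate five-case argument for ACM curves.

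We use none of these. We count sections of $\mathcal O_C(k)$ in the single degree $k=\lfloor d_1/2\rfloor$ and apply Bézout's theorem. Stopping at degree $k$ removes the restriction on $d_2-d_1$. Counting all sections, rather than only restrictions of forms, removes the need for a lifting theorem.

The count follows Castelnuovo's method, and the division according to the number of quadrics is modelled on Eisenbud and Harris [7, Ch. 3]. Applying Bézout's theorem to hypersurfaces that contain only one of the curves is also the approach to the ACM case in [3], where it is credited to [4].

## 2. Reduction to a count of sections

Write $A_t=H^0(C,\mathcal O_C(t))$. The following estimate is proved in §3.

**Proposition 2.** *Suppose that $C$ is connected and lies on no cubic surface.*

1. *If $C$ lies on two independent quadrics, they cut out an integral quartic surface, and $\dim A_k\ge 2k^2+2k+1-\varepsilon$.*
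2. *Otherwise, $\dim A_k\ge 2k^2+2k+2$.*

We combine it with a standard form of Bézout's theorem.

**Lemma 3.** *Let $L$ be a line bundle of degree $e$ on an integral projective curve $X$. Let $V\ne0$ be a space of sections of $L$ vanishing on a finite set $Z$. Then $|Z|+\dim V\le e+1$. If equality holds and $\dim V\ge2$, then $X\cong\mathbb P^1$.*

*Proof.* Put $r=\dim V-1$. Given any $r$ points outside $Z$, some nonzero member of $V$ vanishes at them. Its zero scheme has length $e$, so $|Z|+r\le e$.

If equality holds, all these zeros are simple, so they are smooth points of $X$. When $r\ge1$, any point of $X$ can be included among them, so $X$ is smooth. Fixing $r-1$ of the points leaves a pencil with one moving point. Hence $X\cong\mathbb P^1$. ∎

**Proof of Theorem 1(b).** We may assume $N>0$, so that $C$ is connected. Let $V_1$ be the image and $V_2$ the kernel of the restriction map $A_k\to H^0(\mathcal O_{C_1}(k))$. Lemma 3 gives
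$$\dim V_1\le kd_1+1.\tag{2}$$
Since $kd_1+1\le 2k^2+k+1<2k^2+2k$, Proposition 2 shows that $V_2\ne0$. The space $V_2$ restricts injectively to $C_2$, and its members vanish on $C_1\cap C_2$. Lemma 3 therefore gives
$$N+\dim V_2\le kd_2+1.\tag{3}$$
Adding (2) and (3), we obtain
$$N\le k(d_1+d_2)+2-\dim A_k.$$
With Proposition 2, this is the first inequality of (1). It remains to compare it with $B$.

If $d_1=2k$, it reads $N\le B-(k-1)+\varepsilon$. The right side is at most $B$, and equals $B$ only if $k=2$ and $\varepsilon=1$. This is (E2).

If $d_1=2k+1$, it reads $N\le k(d_2-1)+1$. The right side is less than $B$ for even $d_2$, and equals $B$ for odd $d_2$. Thus $N=B$ forces $d_2$ to be odd, case 1 of Proposition 2 to hold, and (2) and (3) to be equalities. Then $\dim V_1=kd_1+1\ge2$ and $\dim V_2=k\ge2$, so both curves are isomorphic to $\mathbb P^1$ by Lemma 3. This is (E1). ∎

## 3. Proof of Proposition 2

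### Case 1: two quadrics

Let $Q,Q'$ be independent quadrics containing $C$. They are irreducible, because $C_1$ is integral and nondegenerate. So they define a complete intersection surface $S$ of degree 4.

A component of $S$ containing $C_1$ or $C_2$ is nondegenerate, and hence has degree at least 3. Therefore one component contains both curves. By hypothesis its degree is not 3, so it is 4. Since complete intersection ideals are unmixed, $(Q,Q')$ is prime. The Hilbert function of $S$ in degree $k$ is
$$\binom{k+4}4-2\binom{k+2}4+\binom k4=2k^2+2k+1.$$

If every form of degree $k$ vanishing on $C$ lies in $(Q,Q')$, we are done. Otherwise let $G$ be one that does not. Then $(Q,Q',G)$ defines a complete intersection curve of degree $4k\le d_1+d_2$ containing $C$. This forces $d_1=d_2=2k$ and, by unmixedness again, $I_C=(Q,Q',G)$. So $\varepsilon=1$, and the forms of degree $k$ span a subspace of $A_k$ of dimension $2k^2+2k$. This proves case 1.

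### Case 2: at most one quadric

Now $\dim A_2\ge 15-1=14$, which is the claim for $k=2$. So assume $k\ge3$, and hence $d_1,d_2\ge6$.

Let $\Gamma=\Gamma_1\sqcup\Gamma_2$ be a general hyperplane section of $C$, with $\Gamma_i\subset C_i$. Each point of $\Gamma$ defines, up to a scalar, an evaluation functional on $A_t$. Call $Y\subset\Gamma$ *$t$-independent* if its functionals are linearly independent. The *type* of $Y$ is $(|Y\cap\Gamma_1|,|Y\cap\Gamma_2|)$.

Let $\rho_t$ be the largest size of a $t$-independent set. The exact sequence $0\to\mathcal O_C(t-1)\to\mathcal O_C(t)\to\mathcal O_\Gamma(t)\to0$ gives
$$\rho_t=\dim A_t-\dim A_{t-1}.$$
Also $\dim A_0=1$, since $C$ is connected and reduced. It therefore suffices to prove
$$\rho_2\ge9\qquad\text{and}\qquad\rho_t\ge4t\quad(1\le t\le k),\tag{4}$$
for then $\dim A_k\ge 2+\sum_{t=1}^k4t=2k^2+2k+2$.

We use two classical facts about an integral nondegenerate curve $X\subset\mathbb P^4$ of degree $d$. See [6] and [1, Ch. III, §1], and [2, Lecture 15] for biduality.

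- The monodromy group of the transverse hyperplane sections of $X$ is the symmetric group $S_d$.
- The dual variety $X^*$ is an irreducible hypersurface with $X^{**}=X$. A small loop around a general point of $X^*$ acts as a transposition.

The extension to reducible curves is known [3, 5]. We include the argument.

**Lemma 4.** *For $t\le k$, whether $Y\subset\Gamma$ is $t$-independent depends only on its type.*

*Proof.* Let $U$ be the set of hyperplanes meeting $C$ in $d_1+d_2$ distinct points. The monodromy group over $U$ is a subgroup of $S_{d_1}\times S_{d_2}$ that surjects onto each factor. The complement of $U$ consists of $C_1^*$, $C_2^*$ and the hyperplanes dual to the singular points of $C$. By biduality these hypersurfaces are distinct. So a loop around a general point of $C_1^*$ acts as $(\tau,1)$, with $\tau$ a transposition. Its conjugates generate $S_{d_1}\times1$. By symmetry, the group is all of $S_{d_1}\times S_{d_2}$.

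The finite étale cover of $U$ parametrizing subsets of a given type is therefore irreducible. The $t$-dependent subsets form a closed subset of this cover. That subset is either the whole cover or misses the general fibre. ∎

We need two rules. The first is an exchange rule.

**(X)** *If a minimal $t$-dependent set $Y$ meets $\Gamma_i$, then every section in $A_t$ vanishing on $Y$ vanishes on $\Gamma_i$. In particular, if $Y$ meets both $\Gamma_1$ and $\Gamma_2$, then $\rho_t=|Y|-1$.*

Indeed, take $p\in Y\cap\Gamma_i$ and $q\in\Gamma_i\setminus Y$. The set $Y\setminus\{p\}$ is independent. By Lemma 4 it becomes dependent when $q$ is added. So evaluation at $q$ is a combination of the evaluations on $Y$.

The second is Castelnuovo's multiplication rule.

**(M)** *Let $Y,Y'\subset\Gamma$ be disjoint and nonempty. Suppose that $Y'$ is $t$-independent, and that $Y\cup\{p\}$ is $s$-independent for each $p\in Y'$. Then $Y\cup Y'$ is $(s+t)$-independent.*

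Indeed, let $\ell$ be a linear form with no zero on $\Gamma$. A general $f\in A_s$ vanishing on $Y$ has no zero on $Y'$. We can prescribe any values on $Y$ using $\ell^tA_s$, and then correct the values on $Y'$ using $fA_t$.

We now prove (4).

*Step 1. Any four points of $\Gamma$ are 1-independent, and any five are 2-independent.*

A minimal 1-dependent set of at most four points would lie in a plane. By (X), that plane would contain some $\Gamma_i$. A hyperplane through the plane and one further point of $C_i$ would then contain $C_i$, by Bézout's theorem. This contradicts nondegeneracy. The second assertion follows from (M), with $|Y|=1$ and $|Y'|=4$.

*Step 2. We have $\rho_2\ge9$.*

If $\rho_1=4$, then $\dim A_1=5$, so $\rho_2\ge14-5=9$. If $\rho_1\ge5$, then Step 1 and (X) show that every five-point set meeting both $\Gamma_1$ and $\Gamma_2$ is 1-independent. Applying (M) with $Y$ of type $(2,2)$ and $Y'$ of type $(3,2)$ gives a 2-independent set of nine points.

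*Step 3. Sets of type $(5,4)$ or $(4,5)$ are 2-independent.*

By Step 1, a minimal 2-dependent subset would have at least six points, so it would meet both $\Gamma_1$ and $\Gamma_2$. Then (X) would give $\rho_2\le8$, contradicting Step 2.

*Step 4. For $1\le t\le k$, sets of type $(2t,2t)$ are $t$-independent.*

Steps 1 and 3 give the cases $t=1,2$. For $t\ge3$, use induction and Step 3, and apply (M) with $s=2$, $Y$ of type $(4,4)$ and $Y'$ of type $(2t-4,2t-4)$.

Sets of type $(2t,2t)$ exist for all $t\le k$, because $2k\le d_1\le d_2$. This proves (4) and Proposition 2. ∎

## 4. Cubic surfaces and sharpness

Put $\beta(x,y)=\lfloor x/2\rfloor(y-3)+x$. This equals $x(y-1)/2$ for even $x$, and $(x-1)(y-1)/2+1$ for odd $x$. Hence
$$B=\max\{\beta(d_1,d_2),\beta(d_2,d_1)\}\ \ge\ \tfrac12(d_1-1)(d_2-1)+1.$$

**Proof of Theorem 1(a).** By (b), we may assume that $C$ lies on a cubic surface $S$. Such a surface is either the smooth scroll $\mathbb F_1$ or the cone over a twisted cubic [2, Theorem 19.9]. The cone is resolved by $\mathbb F_3$.

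On $\mathbb F_1$ or $\mathbb F_3$, the hyperplane class $H$ and the fibre class $F$ form a basis of the Picard group, with $H^2=3$, $HF=1$ and $F^2=0$. The negative section $E$ has class $H-2F$ for the scroll and $H-3F$ for the cone. Let $D_i\sim a_iH+b_iF$ be the strict transform of $C_i$, so that $d_i=3a_i+b_i$. Since $D_i$ is neither a fibre nor $E$, we have $a_i\ge1$ and $D_iE\ge0$. For the cone, $D_iE=b_i$.

Suppose that some $b_i<0$, and let $j$ be the other index. Then $S$ is smooth, and $D_iE=d_i-2a_i\ge0$. Hence
$$N\le D_1D_2=a_id_j+a_jb_i\le a_id_j+b_i=a_i(d_j-3)+d_i\le\beta(d_i,d_j)\le B.\tag{5}$$

Suppose instead that $b_1,b_2\ge0$. We have $D_1D_2=(d_1d_2-b_1b_2)/3$. The vertex of the cone can contribute one further common point, but only if $b_1b_2\ge1$. Thus
$$N\le\frac{d_1d_2+2}3=\frac{(d_1-1)(d_2-1)}2+1+\frac{4-(d_1-3)(d_2-3)}6<B+1.$$
Since $N$ and $B$ are integers, $N\le B$. ∎

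**Proof of Theorem 1(c).** The examples are essentially those of [3]. On a smooth surface, general members of two base-point-free systems of positive self-intersection are smooth, irreducible and transverse, by Bertini's theorems. The curves below are nondegenerate because their degrees exceed that of the surface.

*The cubic scroll.* The classes $F$ and $h=H-F$ are base-point-free, the latter being the pullback of a line in $\mathbb P^2$. Choose $\{i,j\}=\{1,2\}$ with $B=\beta(d_i,d_j)$, and put $a_i=\lfloor d_i/2\rfloor$ and $a_j=1$. General curves in the classes $a_1h+(d_1-2a_1)F$ and $a_2h+(d_2-2a_2)F$ give equality throughout (5).

*Odd degrees.* Write $d_1=2k+1$ and $d_2=2m+1$. Let $S$ be the blow-up of $\mathbb P^2$ at five general points $p_1,\dots,p_5$, with line class $h$ and exceptional curves $e_1,\dots,e_5$. The class $H=-K_S=3h-\sum e_i$ embeds $S$ in $\mathbb P^4$ as a complete intersection of two quadrics. The classes
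$$h,\qquad F=h-e_1,\qquad F'=H-F,\qquad h'=H-e_2$$
are base-point-free. They are given, respectively, by lines, lines through $p_1$, conics through $p_2,\dots,p_5$, and hyperplanes containing the line $e_2$. Take general curves
$$C_1\in|h+(k-1)F|,\qquad C_2\in|h'+(m-1)F'|.$$
Then $HC_i=d_i$ and $C_i^2=d_i-2>0$. So both curves are smooth and irreducible, and they are rational by adjunction. Since $hh'=3$ and $hF'=h'F=FF'=2$,
$$N=3+2(k-1)+2(m-1)+2(k-1)(m-1)=2km+1=B.$$

Finally, a cubic surface lies on three independent quadrics, while $S$ lies on only two. If $C$ lay on a cubic surface, it would therefore lie in a quadric section of $S$, which has degree 8. This is impossible because $d_1+d_2\ge10$. ∎
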